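\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=30mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\setlist[enumerate]{label=\textup{(\alph*)}}

\newcommand{\KK}{\mathbf{k}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\AF}{\mathbb{A}}
\newcommand{\GA}{\mathbb{G}_{\mathrm a}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\e}{\mathbf{e}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Spec}{Spec}
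\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\chr}{char}

\begin{document}

\title[Automorphism groups of Stanley-Reisner varieties]{The isomorphism problem for automorphism groups of Stanley-Reisner varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when two Stanley-Reisner varieties have isomorphic automorphism groups, both as abstract groups and as ind-groups. The complexes are arbitrary and the field is algebraically closed of any characteristic. The invariants are the Demazure roots, the symmetry group of the complex, and the permutation lattice spanned by the vertices that lie in no exposed facet. The ind-group remembers this lattice, while the abstract group remembers only its $\ell$-adic completions. In particular, the abstract group distinguishes fully exposed complexes. Over an uncountable field of characteristic zero we also show that $X_\Delta\times\AF^2$ is determined by its abstract automorphism group among all connected affine varieties, and that this can fail for $X_\Delta\times\AF^1$.
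\end{abstract}

\maketitle

\section*{Introduction}

The automorphism group of an affine variety can be regarded as an ind-group or as an abstract group, and one may ask how much of the variety is retained in each case. Kraft \cite{Kra17} showed that the ind-group $\Aut(\AF^n)$ singles out $\AF^n$ among connected affine varieties. Cantat, Regeta and Xie \cite{CRX23} proved the same for the abstract group over an uncountable field. For toric and spherical varieties see \cite{LRU23,RvS25,DLR26}. In general the abstract group carries strictly less information than the ind-group \cite{LR17}.

We study the question for the Stanley-Reisner variety $X_\Delta=\Spec\KK[\Delta]$ of a simplicial complex $\Delta$. The algebra $\KK[\Delta]$ determines $\Delta$ \cite{BG96}, and so does its Lie algebra of derivations within a certain class of complexes \cite{Mul95}. Graded automorphisms are treated in \cite{BG02}. The full group was taken up by D\'iaz and Samper \cite{DS26}, whose paper is our starting point. They attach to $\Delta$ a set $\cR(\Delta)$ of Demazure roots, and call a facet $F$ \emph{exposed} if some $F\setminus\{i\}$, $i\in F$, lies in no other facet. Their main result \cite[Theorem~4.8]{DS26} says that $\Aut(X_\Delta)\cong\Aut(X_{\Delta'})$ implies $\Delta\cong\Delta'$ under three hypotheses: both complexes are \emph{fully exposed} (all their facets are exposed), the isomorphism is one of ind-groups, and the characteristic is zero. They also give two non-isomorphic complexes with the same ind-group \cite[Proposition~3.18]{DS26}.

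We drop all three hypotheses and describe every coincidence. Throughout, $\KK$ is an algebraically closed field. Let $E(\Delta)$ be the set of vertices that lie in an exposed facet, and let $H(\Delta)$ be the set of the remaining vertices. The symmetry group $S(\Delta)$ of the complex preserves both sets, and $\cR(\Delta)\subseteq\ZZ^{E(\Delta)}$. A \emph{matching} from $\Delta$ to $\Delta'$ consists of a group isomorphism $\phi\colon S(\Delta)\to S(\Delta')$ and a $\phi$-equivariant bijection $\pi\colon E(\Delta)\to E(\Delta')$ that carries $\cR(\Delta)$ onto $\cR(\Delta')$. A finite group is \emph{cyclic modulo $\ell$} if it has a normal $\ell$-subgroup with cyclic quotient.

\begin{maintheorem}[Theorem~\ref{thm:main}]
Let $\Delta$ and $\Delta'$ be arbitrary finite simplicial complexes.
\begin{enumerate}
\item $\Aut(X_\Delta)\cong\Aut(X_{\Delta'})$ as abstract groups if and only if there is a matching $(\pi,\phi)$ such that the numbers of fixed points satisfy
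$$
|H(\Delta)^C|=|H(\Delta')^{\phi(C)}|
$$
for every subgroup $C\subseteq S(\Delta)$ that is cyclic modulo some prime $\ell\neq\chr\KK$.
\item $\Aut(X_\Delta)\cong\Aut(X_{\Delta'})$ as ind-groups if and only if there are a matching $(\pi,\phi)$ and a $\phi$-equivariant isomorphism of lattices $\ZZ^{H(\Delta)}\cong\ZZ^{H(\Delta')}$.
\end{enumerate}
\end{maintheorem}

The condition in (a) is a finite combinatorial test. It shows that the theorem of D\'iaz and Samper holds for abstract isomorphisms and in every characteristic (Corollary~\ref{cor:exposed}). Conditions (a) and (b) agree when $H(\Delta)=\emptyset$. In general they do not: there are Stanley-Reisner varieties whose automorphism groups are isomorphic as abstract groups but not as ind-groups (Example~\ref{ex:genus}).

The ind-group of $X_\Delta\times\AF^1$ distinguishes this variety from the other products $X_{\Delta'}\times\AF^1$ by \cite[Corollary~4.12]{DS26}. With a second factor $\AF^1$ we can allow any connected affine variety as a competitor.

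\begin{theorem*}[Theorem~\ref{thm:stable}]
Suppose that $\chr\KK=0$. Let $X=X_\Delta\times\AF^2$ with $\Delta$ arbitrary or, more generally, let $X=X_\Gamma\times\AF^1$ with $\Gamma$ fully exposed. If $Y$ is a connected affine variety and $\Aut(Y)\cong\Aut(X)$ as ind-groups, then $Y\cong X$. If $\KK$ is uncountable, an isomorphism of abstract groups suffices.
\end{theorem*}

For a simplex this is the characterization of $\AF^n$, $n\geq2$, from \cite{Kra17,CRX23}. The number of factors $\AF^1$ is optimal in both forms of the statement (Proposition~\ref{prop:sharp}). We do not give the full list of Stanley-Reisner varieties that are determined among all connected affine varieties.

Several ideas come from earlier work. The recognition of a torus through its torsion is due to Kraft and Stampfli \cite{KS13} in the case of $\AF^n$. Arithmetic progressions of roots are used to locate vertices in \cite[Section~4]{DS26}. There the isomorphism induces a linear map of character lattices. An abstract isomorphism need not do so, since different roots may be twisted by different field automorphisms, and Proposition~\ref{prop:transport} deals with this. The first step of the proof of Theorem~\ref{thm:stable} follows the strategy of \cite{CRX23,RvS25}.

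Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:roots} contains the combinatorics. In Section~\ref{sec:aut} we split off the contribution of $H(\Delta)$ and describe the standard torus and its root subgroups in group-theoretic terms. Section~\ref{sec:main} proves the Main Theorem, and Section~\ref{sec:stable} treats stabilization.

\section{Preliminaries}\label{sec:prelim}

\subsection{Simplicial complexes and Stanley-Reisner varieties}
Varieties are reduced but may be reducible, and $\NN=\ZZ_{\geq0}$. A complex $\Delta$ has vertex set $[n]$ with $n\geq1$, and every singleton is a face. For $S\subseteq[n]$ let $V_S\subseteq\AF^n$ be the subspace on which $x_l=0$ for all $l\notin S$, and put $\e_S=\sum_{i\in S}\e_i\in\ZZ^n$. The variety $X_\Delta$ is the union of the $V_S$ with $S\in\Delta$. Its irreducible components are the $V_F$ with $F$ a facet. Its coordinate ring $\KK[\Delta]$ has as a basis the monomials $x^a$ with $a$ in
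$$
\Lambda_\Delta=\{a\in\NN^n:\supp a\in\Delta\}.
$$

\subsection{Automorphism groups}
We let automorphisms act on functions, so that $\Aut(X)=\Aut_\KK\cO(X)$. This is an ind-group, filtered by the varieties of those $g$ for which $g$ and $g^{-1}$ have bounded degree; see \cite{FK18} and, for arbitrary characteristic, \cite[Section~2]{CRX23}.

The group $\Aut(X_\Delta)$ contains the group $S(\Delta)$, which permutes the variables, and the torus $T=(\KK^*)^n$, which acts by $x_i\mapsto t_ix_i$. We identify $a\in\ZZ^n$ with the character $t\mapsto t^a$ of $T$. An automorphism is \emph{pure} if it preserves every irreducible component. The pure automorphisms form a closed normal subgroup $P(\Delta)$ of finite index.

The letter $\ell$ always denotes a prime different from the characteristic. We write $\mu_{\ell^\infty}\cong\QQ_\ell/\ZZ_\ell$ for the group of roots of unity of $\ell$-power order, and $T[\ell^\infty]=\mu_{\ell^\infty}^n$.

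\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item The bijection of facets induced by an isomorphism $X_\Delta\to X_{\Delta'}$ comes from an isomorphism $\Delta\to\Delta'$. In particular $\Aut(X_\Delta)=P(\Delta)\,S(\Delta)$.
\item The centralizer of $T[\ell^\infty]$ in $\Aut(X_\Delta)$ is $T$, and the normalizer of $T$ is $T\rtimes S(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) We recall the argument of \cite[Lemma~3.15]{DS26}. The size of an intersection of facets is the dimension of the corresponding intersection of components, so it is preserved. By inclusion--exclusion, so is the number of vertices that lie in exactly a given nonempty set of facets. Any bijection of vertices that respects these classes will do.

(b) The monomials have distinct weights for $T[\ell^\infty]$. An element of the centralizer therefore preserves each line $\KK x^a$ and lies in $T$. An element of the normalizer permutes these lines. It then permutes the lines $\KK x_i$, because the variables are the nonconstant monomials that are not products of two nonconstant monomials.
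\end{proof}

\subsection{Permutation lattices}
Let $W$ be a finite group and let $H,H'$ be finite $W$-sets. Conlon's theorem states that the $\ZZ_\ell W$-modules $\ZZ_\ell^H$ and $\ZZ_\ell^{H'}$ are isomorphic if and only if $|H^C|=|H'^C|$ for every subgroup $C\subseteq W$ that is cyclic modulo $\ell$; see \cite{Con68} and \cite[\S81]{CR87}.

\begin{lemma}\label{lem:genus}
The abstract $W$-modules $(\KK^*)^H$ and $(\KK^*)^{H'}$ are isomorphic if and only if $\ZZ_\ell^H\cong\ZZ_\ell^{H'}$ as $\ZZ_\ell W$-modules for all $\ell\neq\chr\KK$.
\end{lemma}

\begin{proof}
Applying $\operatorname{Hom}(\mu_{\ell^\infty},-)$ to $(\KK^*)^H$ gives $\ZZ_\ell^H$, which proves one direction. Conversely, the divisible group $\KK^*$ is the direct sum of a $\QQ$-vector space and the groups $\mu_{\ell^\infty}$. The hypothesis gives $\mu_{\ell^\infty}^H\cong\mu_{\ell^\infty}^{H'}$ for every $\ell$. It also gives $\QQ^H\cong\QQ^{H'}$, since the two representations have the same character.
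\end{proof}

\section{Demazure roots and matchings}\label{sec:roots}

We use the terminology of \cite[Section~2]{DS26}. For $S\in\Delta$, let $\cl(S)$ be the intersection of the facets that contain $S$. The face $S$ is \emph{closed} if $\cl(S)=S$. A \emph{root} of $\Delta$ is a vector
$$
\alpha=\beta-\e_i,\qquad \beta\in\Lambda_\Delta,\quad i\in\cl(\supp\beta)\setminus\supp\beta .
$$
Its \emph{target} $i$ is the index of its only negative coordinate. We write $\cR(\Delta)$ for the set of roots and $\Supp(\Delta)$ for the union of the sets $\supp\beta$ that occur. A facet that is not exposed is \emph{hidden}, and $\Delta$ is \emph{fully hidden} if all its facets are hidden. The \emph{cone vertices} are the elements of $\cl(\emptyset)$, that is, the $i$ with $-\e_i\in\cR(\Delta)$. A complex with a cone vertex is fully exposed.

\begin{lemma}\label{lem:comb}
\leavevmode
\begin{enumerate}
\item A face is not closed if and only if it equals $\supp\beta$ for some root $\beta-\e_i$.
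\item Every subset of a hidden facet is closed.
\item The exposed facets are the maximal sets among the $\supp\alpha$, $\alpha\in\cR(\Delta)$.
\item Let $\alpha=\beta-\e_i$ be a root with $i\notin\Supp(\Delta)$. Then $\supp\beta$ is the intersection of the maximal sets $J\subseteq[n]$ such that $\alpha+\NN^J\subseteq\cR(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) restates the definition. If $F$ is hidden and $i\in F$, then $F\setminus\{i\}$ is the intersection of $F$ with another facet. Intersections of closed faces are closed, which gives (b).

If $F$ is the only facet containing $F\setminus\{i\}$, then $\e_{F\setminus\{i\}}-\e_i$ is a root with support $F$. Conversely, let $\alpha=\beta-\e_i$ be a root. A facet containing $\supp\beta$ contains $\supp\alpha$, and it is exposed by (a) and (b). This proves (c).

For (d) put $S=\supp\beta$. We have $\alpha+\NN^J\subseteq\cR(\Delta)$ exactly when $i\notin J$ and $S\cup J\in\Delta$. The maximal such $J$ are the sets $F\setminus\{i\}$ with $F\supseteq S$ a facet, and their intersection is $\cl(S\cup\{i\})\setminus\{i\}$. Since $i\notin\Supp(\Delta)$, the face $S\cup\{i\}$ is closed by (a).
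\end{proof}

By (c), the set $E(\Delta)$ is the union of the supports of the roots. Recall that $H(\Delta)=[n]\setminus E(\Delta)$. For a bijection $\pi$ between sets of vertices we write $\pi_*$ for the linear map $\e_i\mapsto\e_{\pi(i)}$.

\begin{definition}
A \emph{matching} from $\Delta$ to $\Delta'$ is a pair $(\pi,\phi)$, where $\pi\colon E(\Delta)\to E(\Delta')$ is a bijection with $\pi_*\cR(\Delta)=\cR(\Delta')$, and $\phi\colon S(\Delta)\to S(\Delta')$ is an isomorphism with $\pi(\sigma(i))=\phi(\sigma)(\pi(i))$ for all $\sigma\in S(\Delta)$ and $i\in E(\Delta)$.
\end{definition}

\section{The automorphism group}\label{sec:aut}

\subsection{Pure automorphisms}
Let $\Delta_e$ be the complex on $E(\Delta)$ generated by the exposed facets; if there are none, $X_{\Delta_e}$ is the origin. Let $P_e(\Delta)$ be the ind-group of automorphisms of $X_{\Delta_e}$ that preserve $V_S$ for every $S\in\Delta_e$ that is closed in $\Delta$. By Lemma~\ref{lem:comb}(a) and (c), this group depends only on the subset $\cR(\Delta)\subseteq\ZZ^{E(\Delta)}$. Put
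$$
T_H=\{t\in T: t_i=1\text{ for all }i\in E(\Delta)\}=(\KK^*)^{H(\Delta)}.
$$

\begin{proposition}\label{prop:split}
There is an $S(\Delta)$-equivariant isomorphism of ind-groups $P(\Delta)\to P_e(\Delta)\times T_H$. It sends $g$ to $(g|_{X_{\Delta_e}},t)$, where $g(x_j)=t_jx_j$ for $j\in H(\Delta)$.
\end{proposition}

\begin{proof}
A pure automorphism preserves $V_S$ for every closed face $S$. This settles the fully exposed case. Otherwise let $\Delta_h$ be the complex generated by the hidden facets. All its faces are closed in $\Delta$, by Lemma~\ref{lem:comb}(b).

An automorphism of a Stanley-Reisner variety that preserves $V_S$ for all faces $S$ is diagonal (compare \cite[Theorem~3.19]{DS26}). Indeed, on each component it preserves the ideals $(x_j)$, hence the lines $\KK x_j$, and the scalars can be read on the coordinate axes. So every $g\in P(\Delta)$ is diagonal on $X_{\Delta_h}$. For $j\in H(\Delta)$ the function $x_j$ vanishes on $X_{\Delta_e}$, and therefore $g(x_j)=t_jx_j$. Thus the map is a well-defined equivariant homomorphism.

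Now let $(g_e,t)\in P_e(\Delta)\times T_H$. By the same observation $g_e$ is diagonal on $X_{\Delta_e\cap\Delta_h}$. The vertex set of $\Delta_h$ is the disjoint union of that of $\Delta_e\cap\Delta_h$ and $H(\Delta)$. Hence there is a unique diagonal automorphism of $X_{\Delta_h}$ that agrees with $g_e$ on $X_{\Delta_e\cap\Delta_h}$ and has the scalars $t_j$ for $j\in H(\Delta)$. The monomial bases show that
$$
\KK[\Delta]=\KK[\Delta_e]\times_{\KK[\Delta_e\cap\Delta_h]}\KK[\Delta_h],
$$
so the two automorphisms glue to the unique preimage $g$ of $(g_e,t)$. For $i\in E(\Delta)$, the elements $g(x_i)$ and $g_e(x_i)$ are the same linear combination of monomials. The bijection is therefore an isomorphism of ind-groups.
\end{proof}

\subsection{The torus}
Suppose that all components of an affine variety $X$ pass through a point with maximal ideal $\mm$, so that $\bigcap_r\mm^r=0$. An automorphism of $\ell$-power order that fixes this point and acts trivially on $\mm/\mm^2$ is both unipotent and semisimple on every $\cO(X)/\mm^r$. Hence it is the identity. We also use that finite-dimensional representations of an abelian $\ell$-group over $\KK$ are diagonalizable.

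The next lemma adapts \cite[Section~3]{KS13}, where both the reflection hypersurfaces and the degree estimate appear. We give a proof that is valid in every characteristic.

\begin{lemma}\label{lem:affine}
Let an abelian $\ell$-group $Q$ act on $\AF^d$, fixing the origin, with characters $\chi_1,\dots,\chi_d$ on the cotangent space. Suppose that $(\chi_1,\dots,\chi_d)\colon Q\to\mu_{\ell^\infty}^d$ is surjective. Then $R=\cO(\AF^d)$ is generated by eigenfunctions $f_1,\dots,f_d$ of weights $\chi_1,\dots,\chi_d$.
\end{lemma}

\begin{proof}
By the remark above we may assume that $Q=\mu_{\ell^\infty}^d$. Fix $i$ and an element $s\neq1$ of the $i$-th factor. Lift an eigenbasis of $\mm/\mm^2$ to eigenvectors $y_1,\dots,y_d\in\mm$ of $s$. In $\KK[[y_1,\dots,y_d]]$ the ideal of the fixed scheme of $s$ is $(y_i)$. So exactly one component of the fixed locus passes through the origin, and it is a hypersurface whose irreducible equation $f_i$ is locally a unit times $y_i$. The group $Q$ preserves this hypersurface. Hence $f_i$ is an eigenfunction, necessarily of weight $\chi_i$.

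We have $R\subseteq\KK[[f_1,\dots,f_d]]$, and the monomials in the $f_i$ have distinct weights. So every eigenfunction in $R$ is a scalar multiple of such a monomial and lies in $R_0=\KK[f_1,\dots,f_d]$. Suppose that $h\in R$ satisfies $h^N+a_1h^{N-1}+\dots+a_N=0$ with $a_j\in R_0$. Then $\deg q(h)\leq\max_j\deg q(a_j)$, which is bounded for $q\in Q$. Thus $h$ lies in a finite-dimensional $Q$-module, and $h\in R_0$.

The $f_i$ are algebraically independent, so $R$ is algebraic over $R_0$. Each generator of $R$ becomes integral over $R_0$ after multiplication by a nonzero element of $R_0$. Hence $R\subseteq R_0[1/a]$ for some $a\neq0$ in $R_0$. The elements $a\in R_0$ such that every element of $R/R_0$ is killed by a power of $a$ therefore form a nonzero $Q$-stable ideal. This ideal contains a monomial in the $f_i$. It follows that $R\subseteq\KK[f_1^{\pm1},\dots,f_d^{\pm1}]$ is spanned by eigenfunctions, and $R=R_0$.
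\end{proof}

The following theorem extends the conjugacy of $n$-dimensional algebraic tori, proved in \cite{BB66} for $\AF^n$ and in \cite[Theorem~3.16]{DS26} for $X_\Delta$ in characteristic zero.

\begin{theorem}\label{thm:torus}
Let $Q\subseteq\Aut(X_\Delta)$ be a subgroup isomorphic to $(\QQ_\ell/\ZZ_\ell)^r$. Then $r\leq n$. If $r=n$, then $Q$ is conjugate to $T[\ell^\infty]$.
\end{theorem}

\begin{proof}
Since $Q$ is divisible, it lies in $P(\Delta)$. It acts on the affine space $V_{\cl(\emptyset)}$, the intersection of all components. A finite $\ell$-group acting on an affine space over $\KK$ has a fixed point \cite[Theorem~1.2]{Ser09}. As $Q$ is an increasing union of finite $\ell$-groups, it has a fixed point in $V_{\cl(\emptyset)}$ by noetherianity. Translations along $V_{\cl(\emptyset)}$ preserve $X_\Delta$, so we may assume that this point is the origin. Let $\mm$ be its ideal.

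The action of $Q$ on the $n$-dimensional space $\mm/\mm^2$ is faithful. Its characters give an injection $(\chi_1,\dots,\chi_n)\colon Q\to\mu_{\ell^\infty}^n$. Counting the elements killed by each power of $\ell$ shows that $r\leq n$, and that the map is bijective if $r=n$. Assume that $r=n$.

For a facet $F$, the characters on the cotangent space of $V_F$ are the $\chi_i$ with $i$ in some set $I_F$ of size $|F|$. By Lemma~\ref{lem:affine}, $\cO(V_F)$ is a polynomial ring in eigenfunctions of these weights. Hence $\KK[\Delta]\subseteq\prod_F\cO(V_F)$ is graded by the free monoid on $\chi_1,\dots,\chi_n$. The part of degree zero is $\KK$, and the sum of the other parts is $\mm$. Choose $z_i\in\mm$ of weight $\chi_i$ whose classes form a basis of $\mm/\mm^2$. By the graded Nakayama lemma the $z_i$ generate $\KK[\Delta]$, so they define a closed embedding $X_\Delta\to\AF^n$.

For $i\notin I_F$ the function $z_i$ vanishes on $V_F$, because its weight does not occur there. The embedding thus maps $V_F$ into $V_{I_F}$, and onto it for reasons of dimension. Its image is a Stanley-Reisner variety. By Lemma~\ref{lem:basic}(a) we can renumber the $z_i$ so that the image is $X_\Delta$. Then $\Psi\colon x_i\mapsto z_i$ is an automorphism of $\KK[\Delta]$, and $\Psi^{-1}Q\Psi=T[\ell^\infty]$.
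\end{proof}

\subsection{Root subgroups}
For a root $\alpha=\beta-\e_i$ and $s\in\KK$, let $u_\alpha(s)$ send $x_i$ to $x_i+sx^\beta$ and fix the other variables. This is a pure automorphism, since $x^\beta$ vanishes on every component on which $x_i$ does. The $u_\alpha(s)$ form a group $U_\alpha\cong\GA$, and
\begin{equation}\label{eq:conj}
t\,u_\alpha(s)\,t^{-1}=u_\alpha(t^\alpha s)\qquad(t\in T).
\end{equation}

\begin{proposition}\label{prop:root}
Let $U\subseteq\Aut(X_\Delta)$ be a subgroup such that $U\setminus\{1\}$ is a single orbit under conjugation by $T$, with stabilizer of dimension $n-1$. Then $U=U_\alpha$ for some $\alpha\in\cR(\Delta)$.
\end{proposition}

\begin{proof}
The group $U$ is infinite, so it meets $P(\Delta)$ nontrivially. By transitivity $U\subseteq P(\Delta)$. It suffices to find an element of $U\setminus\{1\}$ of the form $x_i\mapsto x_i+cx^\beta$ with $\beta_i=0$, the other variables being fixed. Purity then forces every facet containing $\supp\beta$ to contain $i$. So $\beta-\e_i$ is a root, and $U=U_{\beta-\e_i}$ by transitivity.

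The identity component of the stabilizer is $\ker\gamma$ for a primitive $\gamma\in\ZZ^n$. Let $u\in U\setminus\{1\}$, and note that $u\notin T$. Each $u(x_j)$ is a linear combination of monomials $x^{\e_j+m\gamma}$ with $m\in\ZZ$. Call $j$ \emph{special} if $\gamma$ or $-\gamma$ has the form $\beta-\e_j$ with $\beta\in\NN^n$ and $\beta_j=0$. If $j$ is not special, then all these monomials are divisible by $x_j$. The restriction of $u(x_j)$ to each component $V_F$ with $j\in F$ is irreducible, so $u(x_j)\in\KK^*x_j$. In particular some index is special.

Suppose that $i$ is the only special index, say $\gamma=\beta-\e_i$. On each $V_F$ with $i\in F$ the automorphism $u$ rescales the other variables, so $u(x_i)$ has degree one in $x_i$. Thus $u(x_i)=c_0x_i+c_1x^\beta$ with $c_1x^\beta\neq0$. The commutator of $u$ with any $t\notin\ker\gamma$ has the required form.

If there are two special indices $i\neq j$, then $\gamma=\pm(\e_i-\e_j)$, and $U$ lies in $\mathrm{GL}(\KK x_i\oplus\KK x_j)\times(\KK^*)^{n-2}$. It is an infinite constructible subgroup, hence an algebraic group of positive dimension. So $1$ lies in the closure of $U\setminus\{1\}$. The diagonal entries and the product of the two off-diagonal entries are constant on this $T$-orbit. They must therefore equal $1$ and $0$ respectively, and $u$ itself has the required form.
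\end{proof}

\section{The classification theorem}\label{sec:main}

In the next two statements we allow a second algebraically closed field $\KK'$. Let $p$ be its characteristic if this is positive, and let $p=1$ otherwise. For $q\in p^\ZZ$ the map $s\mapsto s^q$ is an automorphism of $\KK'$. Thus every $a\in\ZZ[1/p]^n$ defines a function $t\mapsto t^a$ on $(\KK'^*)^n$, and this function determines $a$.

\begin{lemma}\label{lem:three}
Let $\theta\colon T\to T'$ be an abstract isomorphism between tori over $\KK$ and $\KK'$. Let $\alpha_0,\alpha_1,\alpha_2$ be characters of $T$ that are linearly dependent but pairwise independent. Suppose that $\theta(t)^{\alpha'_m}=\tau_m(t^{\alpha_m})$ for characters $\alpha'_m$ of $T'$ and field isomorphisms $\tau_m\colon\KK\to\KK'$. Then the $\alpha'_m$ are pairwise independent, and $\tau_m(s)=\tau_0(s)^{q_m}$ with $q_m\in p^\ZZ$.
\end{lemma}

\begin{proof}
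A family of $r$ characters is linearly independent exactly when it maps the torus onto the $r$-th power of the multiplicative group. So the $\alpha'_m$ are pairwise independent and satisfy a relation $\sum b_m\alpha_m'=0$ with all $b_m\neq0$. Choose a one-parameter subgroup $\lambda$ of $T$ that is killed by $\alpha_2$ but not by $\alpha_0$, and hence not by $\alpha_1$. Evaluating the relation at $\theta(\lambda(s))$ shows that $\psi=\tau_1\tau_0^{-1}$ satisfies $\psi(s)^a=s^b$ on $\KK'^*$ for some nonzero integers $a,b$.

It follows that $s^a=1$ if and only if $s^b=1$, so $b=\pm qa$ with $q\in p^\ZZ$. The homomorphism $s\mapsto\psi(s)s^{\mp q}$ maps a divisible group to a finite one, so $\psi(s)=s^{\pm q}$. The sign is positive, because $s\mapsto s^{-1}$ is not additive. The argument for $\tau_2$ is the same.
\end{proof}

\begin{proposition}\label{prop:transport}
Let $X_\Delta$ be defined over $\KK$ and $X_{\Delta'}$ over $\KK'$, and let $\theta\colon\Aut(X_\Delta)\to\Aut(X_{\Delta'})$ be an isomorphism of abstract groups. Then $\Delta$ and $\Delta'$ have the same number of vertices, and after composing $\theta$ with an inner automorphism we have $\theta(T)=T'$. Moreover, there are a bijection $\pi\colon E(\Delta)\to E(\Delta')$ with $\pi_*\cR(\Delta)=\cR(\Delta')$ and field isomorphisms $\tau_i\colon\KK\to\KK'$ such that
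$$
\theta(t)_{\pi(i)}=\tau_i(t_i)\qquad\text{for all }t\in T,\ i\in E(\Delta).
$$
\end{proposition}

\begin{proof}
Choose $\ell$ different from both characteristics. Theorem~\ref{thm:torus}, applied in both directions, shows that the numbers of vertices agree and that $\theta(T[\ell^\infty])$ is conjugate to $T'[\ell^\infty]$. Passing to centralizers (Lemma~\ref{lem:basic}(b)), we may assume that $\theta(T)=T'$.

\emph{Step 1: roots.} Let $\alpha\in\cR(\Delta)$. The set $\theta(U_\alpha)\setminus\{1\}$ is a single $T'$-orbit. Its stabilizer is a closed subgroup of $T'$ that is abstractly isomorphic to $\ker\alpha\cong(\KK^*)^{n-1}$. It is divisible, hence a torus, and its $\ell$-torsion shows that it has dimension $n-1$. By Proposition~\ref{prop:root}, $\theta(U_\alpha)=U_{\alpha'}$ for a root $\alpha'$. By symmetry $\alpha\mapsto\alpha'$ is a bijection $\cR(\Delta)\to\cR(\Delta')$.

Write $\theta(u_\alpha(s))=u_{\alpha'}(c\,\tau_\alpha(s))$, where $\tau_\alpha\colon\KK\to\KK'$ is an additive bijection with $\tau_\alpha(1)=1$. By \eqref{eq:conj} we have $\tau_\alpha(t^\alpha s)=\theta(t)^{\alpha'}\tau_\alpha(s)$. Hence
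\begin{equation}\label{eq:tau}
\theta(t)^{\alpha'}=\tau_\alpha(t^\alpha),
\end{equation}
and $\tau_\alpha$ is a field isomorphism.

\emph{Step 2: vertices of $\Supp(\Delta)$.} Let $\alpha=\beta-\e_i$ and $\alpha'=\beta'-\e_{i'}$. Put
$$
J(\alpha)=\{j:\alpha+\NN\e_j\subseteq\cR(\Delta)\}.
$$
This set contains $\supp\beta$ and does not contain $i$. The union of all $J(\alpha)$ is $\Supp(\Delta)$.

Fix $j\in J(\alpha)$. The roots $\alpha_m=\alpha+m\e_j$ are pairwise independent and lie in a plane. Lemma~\ref{lem:three} gives $\tau_{\alpha_m}(s)=\tau_\alpha(s)^{q_m}$ with $q_m\in p^\ZZ$. Put $d=\alpha_1'/q_1-\alpha'$. Then \eqref{eq:tau} yields
$$
\theta(t)^d=\tau_\alpha(t_j),\qquad \alpha_m'=q_m(\alpha'+md)\quad(m\geq0).
$$
We have $\alpha'\wedge d\neq0$, and the vectors $q_m\,\alpha'\wedge d=\alpha'_m\wedge d$ have bounded denominators. So the $q_m$ are bounded away from zero. All coordinates of $\alpha_m'$ are at least $-1$, which forces $d\geq0$. Every $\alpha'_m$ therefore has target $i'$, and $q_m(1-md_{i'})=1$ for all $m$. Hence $d_{i'}=0$ and $q_m=1$. In particular $d\in\NN^n\setminus\{0\}$ and $\tau_{\alpha_1}=\tau_\alpha$.

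Each $l\in\supp d$ lies in $J(\alpha_1')$. Applying the same argument to $\theta^{-1}$, $\alpha'_1$ and $l$, we obtain $d^{(l)}\in\NN^n\setminus\{0\}$ with $\theta(t)_l=\tau_\alpha(t^{d^{(l)}})$. Thus $\e_j=\sum_ld_l\,d^{(l)}$, so $d$ is a standard basis vector $\e_{\pi(j)}$. The index $\pi(j)$ is characterized by $\theta(\ker\e_j)=\ker\e_{\pi(j)}$, and so does not depend on $\alpha$. By symmetry $\pi\colon\Supp(\Delta)\to\Supp(\Delta')$ is a bijection. We have shown that for $j\in J(\alpha)$,
\begin{equation}\label{eq:shift}
\pi(j)\neq i',\qquad(\alpha+\e_j)'=\alpha'+\e_{\pi(j)},\qquad\theta(t)_{\pi(j)}=\tau_\alpha(t_j).
\end{equation}

\emph{Step 3: targets.} Put $w=\pi_*\beta-\alpha'$. By \eqref{eq:tau} and \eqref{eq:shift},
\begin{equation}\label{eq:w}
w_{i'}=1,\qquad\theta(t)^w=\tau_\alpha(t_i).
\end{equation}
We claim that $\beta'=\pi_*\beta$, that is, $w=\e_{i'}$. If $i\in\Supp(\Delta)$, then $\ker w=\theta(\ker\e_i)=\ker\e_{\pi(i)}$. So $w$ is a multiple of $\e_{\pi(i)}$, and $w=\e_{i'}$. If $i'\in\Supp(\Delta')$, the same argument applies to $\theta^{-1}$.

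Suppose now that $i\notin\Supp(\Delta)$ and $i'\notin\Supp(\Delta')$. Put $S=\supp\beta$ and consider the root $\gamma=\e_S-\e_i$. Whenever $\gamma+\NN^J\subseteq\cR(\Delta)$, iterating \eqref{eq:shift} gives $(\gamma+c)'=\gamma'+\pi_*c$ for all $c\in\NN^J$. For $J=S$ this shows that
$$
\alpha'=\gamma'+\pi_*(\beta-\e_S),
$$
so $\gamma'$ has target $i'$. Together with the analogous statement for $\theta^{-1}$, it also shows that $\pi$ carries the sets $J$ with $\gamma+\NN^J\subseteq\cR(\Delta)$ bijectively to the corresponding sets for $\gamma'$. By Lemma~\ref{lem:comb}(d), the vector $\gamma'+\e_{i'}$ has support $\pi(S)$. Hence $\gamma'+\e_{i'}\geq\pi_*\e_S$, and so $\beta'\geq\pi_*\beta$. The reverse inequality follows by symmetry, which proves the claim.

Now \eqref{eq:w} reads $\theta(t)_{i'}=\tau_\alpha(t_i)$. Every vertex of $E(\Delta)$ is a target or lies in $\Supp(\Delta)$. The rule $\theta(\ker\e_i)=\ker\e_{\pi(i)}$ therefore extends $\pi$ to a map $E(\Delta)\to E(\Delta')$, which is bijective by symmetry. It satisfies $\alpha'=\pi_*\alpha$ for every root $\alpha$.
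\end{proof}

We return to a single field $\KK$.

\begin{theorem}\label{thm:main}
Let $\Delta$ and $\Delta'$ be simplicial complexes.
\begin{enumerate}
\item $\Aut(X_\Delta)\cong\Aut(X_{\Delta'})$ as abstract groups if and only if there is a matching $(\pi,\phi)$ such that $\ZZ_\ell^{H(\Delta)}$ and $\ZZ_\ell^{H(\Delta')}$ are $\phi$-equivariantly isomorphic for all $\ell\neq\chr\KK$. The last condition holds if and only if $|H(\Delta)^C|=|H(\Delta')^{\phi(C)}|$ for all $C\subseteq S(\Delta)$ that are cyclic modulo some $\ell\neq\chr\KK$.
\item $\Aut(X_\Delta)\cong\Aut(X_{\Delta'})$ as ind-groups if and only if there is a matching $(\pi,\phi)$ such that $\ZZ^{H(\Delta)}$ and $\ZZ^{H(\Delta')}$ are $\phi$-equivariantly isomorphic.
\end{enumerate}
\end{theorem}

\begin{proof}
The second sentence of (a) is Conlon's theorem. By Lemma~\ref{lem:genus}, the condition in (a) says that there is a $\phi$-equivariant abstract isomorphism $\eta\colon T_H\to T'_H$. The condition in (b) says that there is such an $\eta$ that is an isomorphism of algebraic groups.

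Let $\theta$ be an isomorphism of the automorphism groups, normalized as in Proposition~\ref{prop:transport}, and let $\pi$ be the bijection found there. By Lemma~\ref{lem:basic}(b), $\theta$ induces an isomorphism $\phi\colon S(\Delta)\to S(\Delta')$ between the quotients of the normalizers by the tori, and $\theta|_T$ is $\phi$-equivariant. Conjugation by $\sigma\in S(\Delta)$ carries $\ker\e_i$ to $\ker\e_{\sigma(i)}$, so $(\pi,\phi)$ is a matching. As $T_H=\bigcap_{i\in E(\Delta)}\ker\e_i$, we may take $\eta=\theta|_{T_H}$. It is an isomorphism of algebraic groups if $\theta$ is an isomorphism of ind-groups.

Conversely, let $(\pi,\phi)$ and $\eta$ be given. Relabelling the variables by $\pi$ identifies $P_e(\Delta)$ with $P_e(\Delta')$. Together with $\eta$ and Proposition~\ref{prop:split}, this gives a $\phi$-equivariant isomorphism $\Theta\colon P(\Delta)\to P(\Delta')$.

A permutation lies in $P(\Delta)\cap S(\Delta)$ exactly when it preserves every facet. This group is therefore generated by the transpositions $(i\,j)$ of vertices that lie in the same facets, that is, those with $\pm(\e_i-\e_j)\in\cR(\Delta)$. The map $\Theta$ sends such a transposition to $(\pi(i)\,\pi(j))$, so it maps $P(\Delta)\cap S(\Delta)$ onto $P(\Delta')\cap S(\Delta')$. The permutation $\phi((i\,j))$ acts on $E(\Delta')$ as $(\pi(i)\,\pi(j))$. It acts trivially on $T'_H$, by the equivariance of $\eta$, and hence on $H(\Delta')$. Thus $\Theta$ and $\phi$ agree on $P(\Delta)\cap S(\Delta)$.

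By Lemma~\ref{lem:basic}(a), the formula $g\sigma\mapsto\Theta(g)\phi(\sigma)$ now defines an isomorphism $\Aut(X_\Delta)\to\Aut(X_{\Delta'})$. If $\eta$ is an isomorphism of algebraic groups, then $\Theta$ is an isomorphism of ind-groups. So is its extension, because the cosets of $P(\Delta)$ and of $P(\Delta')$ are open and closed.
\end{proof}

\begin{corollary}\label{cor:exposed}
Let $X_\Delta$ and $X_{\Delta'}$ be defined over algebraically closed fields $\KK$ and $\KK'$, and suppose that their automorphism groups are isomorphic as abstract groups. Then $\Delta_e\cong\Delta'_e$, and $\KK\cong\KK'$ if $\Delta$ has an exposed facet. In particular $\Delta\cong\Delta'$ if both complexes are fully exposed, or if one of them has a cone vertex.
\end{corollary}

\begin{proof}
Combine Proposition~\ref{prop:transport} with Lemma~\ref{lem:comb}(c). If $i$ is a cone vertex of $\Delta$, then $-\e_{\pi(i)}\in\cR(\Delta')$, so both complexes are fully exposed.
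\end{proof}

\begin{example}
It is not enough that one of the two complexes is fully exposed. Let $\Delta$ be the graph with edges $12,13,45,46$, and let $\Delta'$ be obtained by adding the edge $14$. The first graph is fully exposed. The two have the same roots and the same symmetries, and $H(\Delta)=H(\Delta')=\emptyset$. Hence their automorphism ind-groups are isomorphic.
\end{example}

\begin{example}\label{ex:genus}
The two parts of Theorem~\ref{thm:main} give different classifications. Let $W=\{1,s_1,\dots,s_r\}$ be a finite group with $r\geq2$. We build a complex $\Delta_0$, starting from the vertices $w\in W$ and $(w,j)\in W\times[r]$. For each $(w,j)$ we take two facets: the set $\{w,(w,j)\}$ enlarged by $2j-1$ new vertices, and the set $\{(w,j),ws_j\}$ enlarged by $2j$ new vertices. Each new vertex lies in only one facet, so $\Delta_0$ is fully exposed.

A symmetry of $\Delta_0$ preserves $W$, which is the set of vertices that lie in more than two facets. The sizes of the facets force it to commute with each map $w\mapsto ws_j$. So it acts on $W$ as a left translation, and all left translations occur.

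For a subgroup $L\neq1$ of $W$, let $\Delta_L$ be obtained from $\Delta_0$ by adding the vertices $W/L$ and the edges $\{w,wL\}$. These edges are hidden facets. The faces $\emptyset$ and $\{w\}$ were already closed, so $\cR(\Delta_L)=\cR(\Delta_0)$. Moreover $H(\Delta_L)=W/L$, and restriction identifies $S(\Delta_L)$ with $S(\Delta_0)$. The matchings from $\Delta_L$ to $\Delta_{L'}$ are thus the pairs in which $\pi\in S(\Delta_0)$ and $\phi$ is conjugation by $\pi$. Consequently the automorphism groups are isomorphic as ind-groups if and only if the $W$-lattices $\ZZ^{W/L}$ and $\ZZ^{W/L'}$ are isomorphic. They are isomorphic as abstract groups if and only if these lattices become isomorphic over $\ZZ_\ell$ for all $\ell\neq\chr\KK$.

Sutherland \cite[\S4.3]{Sut21} gives a triple $(W,L,L')$ whose lattices are isomorphic over every $\ZZ_\ell$ but not over $\ZZ$. For this triple the two automorphism groups are isomorphic as abstract groups but not as ind-groups. Scott \cite{Sco93} gives non-conjugate subgroups $L,L'$ of $\mathrm{PSL}_2(\mathbb F_{29})$ with isomorphic lattices. So the lattice isomorphism in (b) cannot be replaced by an equivariant bijection $H(\Delta)\to H(\Delta')$.
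\end{example}

\section{Characterization after stabilization}\label{sec:stable}

In this section $\chr\KK=0$. We use the following standard facts on a locally nilpotent derivation $\delta$ of a finitely generated reduced algebra $B$; see \cite[Chapter~1]{Fre17}. It corresponds to the $\GA$-action $\exp(s\delta)$ and preserves every minimal prime. If $\delta f=0$, then $f\delta$ is locally nilpotent. If $\delta y=1$, then $B$ is the polynomial ring $(\ker\delta)[y]$.

Let $\Gamma$ be a complex, and let $\Delta=\Gamma*v$ be the cone over it, with vertex set $[n]$. Then $X_\Delta=X_\Gamma\times\AF^1$, and
$$
\cR(\Delta)=\{a-\e_v:a\in\Lambda_\Gamma\}\cup\{\gamma+m\e_v:\gamma\in\cR(\Gamma),\ m\geq0\}.
$$
For a root $\alpha=\beta-\e_i$ put $\partial_\alpha=x^\beta\partial/\partial x_i$, so that $U_\alpha=\exp(\KK\partial_\alpha)$.

\begin{lemma}\label{lem:grading}
Let $Y$ be an affine variety and let $\theta\colon\Aut(X_\Delta)\to\Aut(Y)$ be a group isomorphism. Suppose that $\theta$ is an isomorphism of ind-groups or that $\KK$ is uncountable. Then $B=\cO(Y)$ has a $\ZZ^n$-grading and nonzero derivations $\delta_\alpha$ of degree $\alpha$, for $\alpha\in\cR(\Delta)$, with the following properties.
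\begin{enumerate}
\item The homogeneous locally nilpotent derivations of $B$ are exactly the scalar multiples of the $\delta_\alpha$.
\item $[\delta_\alpha,\delta_\gamma]=0$ if and only if $[\partial_\alpha,\partial_\gamma]=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The group $D=\theta(T)$ is its own centralizer, hence closed. We first arrange that $\theta\colon T\to D$ is an isomorphism of algebraic groups and that $\theta(U_\alpha)=\exp(\KK\delta_\alpha)$, where $\delta_\alpha$ is locally nilpotent of degree $\alpha$ for the resulting grading. This is automatic for an isomorphism of ind-groups, so suppose that $\KK$ is uncountable.

The set $\theta(U_\alpha)\setminus\{1\}$ is an uncountable $D$-orbit, and $D$ is a countable union of irreducible varieties. One of them has infinite image $O$ under the orbit map. Choose $u\in O$. The closure of $Ou^{-1}$ is an irreducible variety of commuting automorphisms that contains $1$. By \cite[Theorem~B]{CRX23}, such a variety generates an algebraic subgroup of $\Aut(Y)$. Inside it, $Ou^{-1}$ generates a closed connected subgroup \cite[Proposition~2.2]{Bor91}. This subgroup is infinite and lies in the torsion-free group $\theta(U_\alpha)$, so it contains a copy of $\GA$.

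Let $L$ be the set of locally nilpotent derivations $\delta$ with $\exp(\KK\delta)\subseteq\theta(U_\alpha)$. They commute, so $L$ is a nonzero vector space. The abelian group $D$ acts linearly on $L$, and transitively on $L\setminus\{0\}$ because $\exp$ is injective. Thus $L$ is a simple module over a commutative $\KK$-algebra, and is isomorphic to a field extension of $\KK$. Its dimension is at most countable, while a transcendental extension has uncountable dimension. Hence $L=\KK\delta_\alpha$ is a line, and $\theta(U_\alpha)=\exp(\KK\delta_\alpha)$ by transitivity. The group $D$ acts on $L$ through a morphism $\alpha'\colon D\to\KK^*$. As in \eqref{eq:tau}, we have $\alpha'(\theta(t))=\tau_\alpha(t^\alpha)$ for a field automorphism $\tau_\alpha$.

The roots $-\e_v$ and $\e_j-\e_v$, $j\neq v$, form a basis of $\ZZ^n$. The corresponding maps $\alpha'$ define a bijective morphism of ind-groups $\nu\colon D\to(\KK^*)^n$. Since $\KK$ is uncountable, the image of some piece $D_m$ of the filtration contains a dense open set. Then $D=D_mD_m$, so $D$ is an algebraic group and $\nu$ is an isomorphism. Lemma~\ref{lem:three}, applied to $-\e_v$, $\e_j-\e_v$ and $2\e_j-\e_v$, shows that all roots in our basis have the same field automorphism $\tau$. We precompose $\theta$ with the automorphism of $\Aut(X_\Delta)$ that applies $\tau^{-1}$ to all coefficients; it preserves $T$ and each $U_\alpha$. Now $\theta|_T$ is an isomorphism of algebraic groups. Each new $\tau_\alpha$ is then a power map, hence the identity, and $\delta_\alpha$ has degree $\alpha$.

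Let $\delta\neq0$ be locally nilpotent and homogeneous of degree $a$. If $a=0$, then $\exp(\KK\delta)\cong\GA$ centralizes the torus $D$ and so lies in it, which is impossible. Hence Proposition~\ref{prop:root} applies to $\theta^{-1}(\exp(\KK\delta))$ and gives (a). Part (b) holds because two locally nilpotent derivations commute exactly when their one-parameter groups do.
\end{proof}

\begin{theorem}\label{thm:stable}
Let $\Gamma$ be fully exposed, let $X=X_\Gamma\times\AF^1$, and let $Y$ be a connected affine variety. Suppose that $\Aut(Y)\cong\Aut(X)$ as ind-groups, or that $\KK$ is uncountable and $\Aut(Y)\cong\Aut(X)$ as abstract groups. Then $Y\cong X$. In particular, this holds for the product of any Stanley-Reisner variety with $\AF^2$.
\end{theorem}

\begin{proof}
The last assertion follows from the first, since cones are fully exposed. Take $B$ and the $\delta_\alpha$ from Lemma~\ref{lem:grading}, and put $\delta=\delta_{-\e_v}$. Let $Y_1$ be the union of the components of $Y$ on which $\delta\neq0$. Its coordinate ring $B'$ is a graded quotient of $B$. Let $K\subseteq B'$ be the kernel of $\delta$.

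\emph{Step 1: the weights of $B'$.} Let $0\neq f\in K_a$, and lift it to $\tilde f\in B_a$. Then $\delta\tilde f$ vanishes on every component of $Y$. For $m\geq1$ the derivation $\tilde f^m\delta$ is therefore locally nilpotent, and it is nonzero and commutes with $\delta$. By Lemma~\ref{lem:grading}, its degree $ma-\e_v$ is a root whose $v$-coordinate is $-1$ or $0$. As this holds for all $m$, we get $a_v=0$, and then $a\in\Lambda_\Gamma$. The linear map $f\mapsto\tilde f\delta$ embeds $K_a$ in $\KK\delta_{a-\e_v}$, so $\dim K_a\leq1$. In particular $K_0=\KK$.

For any $0\neq f\in B'_a$, let $r$ be maximal with $\delta^rf\neq0$. Then $a-r\e_v\in\Lambda_\Gamma$. Hence $r=a_v$, and $B'$ is $\NN^n$-graded.

\emph{Step 2: $Y$ is a cylinder.} We use the following observation twice.
\begin{itemize}
\item[$(*)$] If $b+m\e_j$ is a weight of a finitely generated $\NN^n$-graded algebra for infinitely many $m$, then some positive multiple of $\e_j$ is a weight.
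\end{itemize}
Indeed, otherwise the $j$-th coordinate of the degree of each generator, and hence of each weight, would be at most a constant times the sum of the other coordinates.

Choose $\gamma\in\cR(\Gamma)$. For $m\geq1$ we have $[\delta,\delta_{\gamma+m\e_v}]\neq0$ by Lemma~\ref{lem:grading}(b). This bracket vanishes on the components on which $\delta$ does, so $\delta_{\gamma+m\e_v}$ is nonzero on $B'$. Among finitely many homogeneous generators of $B'$, one has nonzero image under infinitely many of these derivations. By $(*)$ there is $0\neq f\in B'_{r\e_v}$ with $r\geq1$. By Step~1, $\delta^rf$ is a nonzero constant. So there is $y\in B'_{\e_v}$ with $\delta y=1$.

The action $\exp(s\delta)$ thus has no fixed point on $Y_1$, while it fixes the other components pointwise. Since $Y$ is connected, $Y=Y_1$. Hence $B=K[y]$ and $\delta=\partial/\partial y$. For $a\in\Lambda_\Gamma$ the derivation $\delta_{a-\e_v}$ kills $K$ for reasons of degree. It therefore equals $f_a\delta$ with $0\neq f_a\in K_a$, and
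$$
K=\bigoplus_{a\in\Lambda_\Gamma}\KK f_a .
$$

\emph{Step 3: the multiplication of $K$.} The assignment $x_j\mapsto f_{\e_j}$ defines a graded homomorphism $\KK[\Gamma]\to K$. To show that it is bijective, it suffices to find for each facet $F$ of $\Gamma$ a component $Z$ of $Y$ on which none of the $f_{\e_j}$, $j\in F$, vanishes identically.

Since $F$ is exposed, we can write $F=S\sqcup\{i\}$, where $S$ lies in no other facet. Choose $Z$ with $f_{\e_S}|_Z\neq0$. Let $c\in\NN^S$, and let $m\geq1$ exceed all coordinates of $c$. Then $\gamma=m\e_S-c-\e_i$ is a root, and
$$
[\partial_\gamma,\,x^{c+\e_i}\partial/\partial x_v]=x^{m\e_S}\,\partial/\partial x_v\neq0 .
$$
By Lemma~\ref{lem:grading}(b), $\delta_\gamma$ commutes with $\delta$ but not with $f_{c+\e_i}\delta$. So $\delta_\gamma(f_{c+\e_i})$ is a nonzero element of $K_{m\e_S}=\KK f_{\e_S}^m$, and it does not vanish on $Z$. As $\delta_\gamma$ preserves the ideal of $Z$, we get $f_{c+\e_i}|_Z\neq0$ for all $c\in\NN^S$. In particular $f_{\e_i}|_Z\neq0$. For $j\in S$, observation $(*)$ shows that $\cO(Z)$ has a weight $r\e_j$ with $r\geq1$. Since $B$ is reduced, $B_{r\e_j}=\KK f_{\e_j}^r$, and so $f_{\e_j}|_Z\neq0$. Hence $K\cong\KK[\Gamma]$ and $Y\cong X$.
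\end{proof}

Neither the factor $\AF^1$ nor the hypothesis on $\Gamma$ can be omitted.

\begin{proposition}\label{prop:sharp}
Let $X$ be one of the following varieties:
\begin{enumerate}
\item $X_\Gamma$, where $\Gamma$ has no cone vertex;
\item $X_\Gamma\times\AF^1$, where $\Gamma$ is connected and fully hidden, for instance a cycle.
\end{enumerate}
Then there is a connected affine variety $Y\not\cong X$ with $\Aut(Y)\cong\Aut(X)$ as ind-groups.
\end{proposition}

\begin{proof}
(a) The curve $C=\AF^1\setminus\{0,1\}$ has a finite automorphism group. Choose $c\in C$ with trivial stabilizer and put $Y=(X\times\{c\})\cup(\{0\}\times C)$. An automorphism of $Y$ preserves $\{0\}\times C$, the only component that is not an affine space. It fixes $(0,c)$, so it is the identity on this component. Conversely, every automorphism of $X$ fixes the origin, which is the intersection of all components, and so extends to $Y$. Restriction and extension are mutually inverse morphisms.

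(b) Let $A=\KK[\Gamma]$, let $\mm\subseteq A$ be the ideal of the origin, and put
$$
B=A[\mm^2y,\mm^2y^2]\subseteq A[y]=\cO(X),\qquad Y=\Spec B .
$$
The algebra $B$ is spanned by the monomials $x^ay^j$ with $|a|\geq2\lceil j/2\rceil$, where $|a|=\sum a_i$. The variety $Y$ is connected and has one component $Y_F$ for each facet $F$ of $\Gamma$. Let $Z$ be the zero set of $\mm B$. Then $Y\setminus Z=(X_\Gamma\setminus\{0\})\times\AF^1$, so $Y_F\setminus Z$ is smooth. The ideal $\mathfrak p$ of $Z\cap Y_F$ in $\cO(Y_F)$ is the prime ideal spanned by the monomials with $|a|>j$. For $i\in F$ the rational function $x_iy$ is integral over $\cO(Y_F)$. Its product with any element of $\cO(Y_F)\setminus\mathfrak p$ involves a monomial with $|a|=j$ odd, so it does not lie in $\cO(Y_F)_{\mathfrak p}$. Hence $Z\cap Y_F$ is the non-normal locus of $Y_F$. Thus $Y\not\cong X$, and $\Aut(Y)$ preserves $Z$.

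Every facet of $\Gamma$ has at least two vertices, so a regular function on $X_\Gamma\setminus\{0\}$ extends to each $V_F$. The extensions have the same value at the origin because $\Gamma$ is connected. They therefore define an element of $A$. So $\cO(Y\setminus Z)=A[y]$, and every automorphism of $B$ extends uniquely to $A[y]$.

Conversely, all faces of $\Gamma$ are closed, so a pure automorphism of $A[y]$ preserves $V_S\times\AF^1$ for every $S\in\Gamma$. It therefore rescales the $x_i$ and sends $y$ to $cy+f$ with $c\in\KK^*$ and $f\in A$; the constant $c$ is the same on all components, as they share the $y$-axis. Also $S(\Gamma*v)=S(\Gamma)$, since $v$ is the only cone vertex. By Lemma~\ref{lem:basic}(a), every automorphism of $A[y]$ preserves $B$. Restriction is thus a bijective morphism $\Aut(X)\to\Aut(Y)$. Its inverse is a morphism, because $c$ and the coefficients of $f$ can be read from the images of the $x_i$ and the $x_i^2y$.
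\end{proof}

\end{document}
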